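\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\ee}{\varepsilon}
\newcommand{\nrm}[1]{\|#1\|}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fC}{\mathfrak{C}}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
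\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Spaces without basic sequences]{Quasi-Banach spaces of large density without basic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46A16, 03E75; Secondary 03E02, 03E35, 46A35, 46B26}
\keywords{Basic sequence, non-separable quasi-Banach space, minimal space, twisted sum, free set property, polarized partition relation}

\begin{abstract}
We consider the basic sequence problem for non-separable quasi-Banach spaces. We construct, in ZFC, a quasi-Banach space of density $\ka$ with no basic sequence whenever $\ka\le 2^{\aleph_0}$ or $\ka$ fails the free set property. This covers every $\aleph_n$. We deduce that the existence of such a space of density $\aleph_\om$ is independent of ZFC, relative to large cardinals, and we determine all the possible densities in the constructible universe.
\end{abstract}

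\maketitle

\section{Introduction}

This paper is about the basic sequence problem, which asks when a quasi-Banach space must contain an infinite basic sequence. For infinite-dimensional Banach spaces such a sequence always exists, by Mazur's argument. Without local convexity the problem is tied to the structure of the topology: by the work of N. J. Kalton \cite{K1} and of Kalton and J. H. Shapiro \cite{KS}, a quasi-Banach space has no basic sequence exactly when it is \emph{minimal}, that is, when it admits no strictly weaker Hausdorff vector topology. Kalton showed that infinite-dimensional spaces of this kind exist.

\begin{thm}[\cite{K2}]
There is a quasi-Banach space with no basic sequence whose quotient by a one-dimensional subspace is isomorphic to $\ell_1$.
\end{thm}

Kalton's space is separable, and we know of no non-separable example in the literature. There is some reason to expect that size alone produces basic sequences. J. Ketonen \cite{Ke} found unconditional basic sequences in all Banach spaces whose density reaches the $\om$-Erd\H{o}s cardinal, and P. Dodos, J. Lopez-Abad and S. Todorcevic \cite{DLT} showed that density $\aleph_\om$ is consistently enough. This leads to the non-separable form of the basic sequence problem.

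\begin{question}\label{q}
Does every non-separable quasi-Banach space contain a basic sequence? If not, which cardinals are densities of minimal quasi-Banach spaces?
\end{question}

Our main result answers the first part in the negative, in a wide range of densities. The set-theoretic notions are recalled in \S2.2.

\begin{thm}\label{main}
Let $\ka$ be an infinite cardinal. Suppose that $\ka\le 2^{\aleph_0}$ or that $\ka$ fails the free set property. Then there is an infinite-dimensional quasi-Banach space $X$ of density $\ka$ in which every decreasing sequence of infinite-dimensional closed subspaces has non-zero intersection. In particular, $X$ contains no basic sequence.
\end{thm}

Above the continuum, no extension of $\ell_1(\ka)$ by a line can serve as an example (see \S6). We therefore twist with a vector-valued map. Its coordinates are ordinals which can be read off from any substantial part of a block sequence, and the absence of free sets is what makes this possible. We then identify the kernel of the twisted sum with a non-closed subspace of the same twisted sum, so that the kernel does not contribute basic sequences of its own.

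Some restriction on $\ka$ is needed. The next result is a short adaptation of the method of \cite{Ke} and \cite{DLT}. The principle $\mathrm{P}(\ka)$ is a weak form of the polarized partition relation used in \cite{DLT}.

\begin{thm}\label{positive}
If $\mathrm{P}(\ka)$ holds, then every $F$-space of density at least $\ka$ contains an unconditional basic sequence.
\end{thm}

Together, the two theorems give the following answer to the second part of Question \ref{q}.

\begin{cor}\label{cor}
Consider infinite-dimensional quasi-Banach spaces with no basic sequence.
\begin{enumerate}
\item In ZFC, they exist in density $2^{\aleph_0}$ and in density $\aleph_n$ for every $n\in\om$.
\item They exist in density $\aleph_\om$ if there is no inner model with a measurable cardinal. Relative to infinitely many strongly compact cardinals, it is consistent with GCH that they all have density less than $\aleph_\om$.
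\item If $V=L$, they exist in the infinite density $\ka$ if and only if $\ka\not\to(\om)^{<\om}_2$.
\end{enumerate}
\end{cor}

\section{Preliminaries}

All vector spaces are real. We refer to \cite{KPR} for quasi-Banach spaces and $F$-spaces, and to \cite{Ka} for set theory. Throughout, $\ka$ is an infinite cardinal and $c_{00}$ is the vector lattice of finitely supported real functions on $\ka$, with unit vectors $e_\ga$. For $x\ge0$ and $A\subseteq\ka$ we put $x(A)=\sum_{\ga\in A}x(\ga)$.

\subsection{Quasi-linear maps}

Let $F$ be a homogeneous map between normed spaces, so that $F(tx)=tF(x)$ for all real $t$. It is \emph{$C$-quasi-linear} if
\[ \nrm{F(x+y)-F(x)-F(y)}\le C(\nrm x+\nrm y) \]
for all $x,y$. Grouping the terms of a sum repeatedly in pairs gives
\begin{equation}\label{log}
\Big\|F\Big(\sum_{i=1}^d x_i\Big)-\sum_{i=1}^dF(x_i)\Big\|\le C\lceil\log_2d\rceil\sum_{i=1}^d\nrm{x_i}.
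\end{equation}

A \emph{$\frac12$-norm} is a quasi-norm whose square root is subadditive. It is continuous, and it induces $\frac12$-norms on the completion and on quotients by closed subspaces. By the Aoki--Rolewicz theorem (see \cite{KPR}), a quasi-norm which satisfies $\nrm{x+y}\le2(\nrm x+\nrm y)$ is equivalent to a $\frac12$-norm.

\subsection{Free sets and partition relations}

An \emph{algebra} on $\ka$ consists of countably many finitary operations on $\ka$. We write $\gen A$ for the subalgebra generated by $A$. A set $A$ is \emph{free} if $\al\notin\gen{A\setminus\{\al\}}$ for all $\al\in A$. The cardinal $\ka$ has the \emph{free set property} if every algebra on $\ka$ has an infinite free set.

The principle $\mathrm{P}(\ka)$ says the following. Whenever the finite sequences of two-element subsets of $\ka$ are colored with countably many colors, there are three-element sets $s_n\subseteq\ka$ $(n\in\om)$ such that each product $\prod_{n\le m}[s_n]^2$ is monochromatic.

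The following known facts are needed only for Corollary \ref{cor}.
\begin{enumerate}
\item[(a)] No $\aleph_n$ has the free set property. This follows from the theorem of Kuratowski and Sierpi\'nski on set mappings (see \cite{EHMR}).
\item[(b)] If $\aleph_\om$ has the free set property, then there is an inner model with a measurable cardinal (P. Koepke \cite{Ko}).
\item[(c)] If $V=L$, then $\ka$ has the free set property if and only if $\ka\to(\om)^{<\om}_2$ (K. J. Devlin and J. B. Paris \cite{DP}).
\item[(d)] The relation $\ka\to(\om)^{<\om}_2$ implies $\ka\to(\om)^{<\om}_\om$ (see \cite[\S7]{Ka}). Hence it implies $\mathrm{P}(\ka)$: cut a homogeneous set into consecutive triples.
\item[(e)] Relative to infinitely many strongly compact cardinals, GCH is consistent with $\mathrm{P}(\aleph_\om)$, even with infinite sets $s_n$ (S. Shelah \cite{Sh}; see \cite[\S3]{DLT}, where this stronger principle is called $\mathrm{Pl}_2(\aleph_\om)$).
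\end{enumerate}

\subsection{Flat sequences and asymptotic sets}

The \emph{overlap} of two non-negative vectors is $\ov(x,y)=\nrm{x\wedge y}_1$. It is monotone and subadditive in each variable, and $\ov(ax,by)\le\max\{a,b\}\ov(x,y)$ for $a,b\ge0$. A \emph{probability vector} is a finitely supported $p\ge0$ with $\nrm p_1=1$. A \emph{flat sequence} is a sequence $(p_n)_{n\ge1}$ of disjointly supported probability vectors with $\nrm{p_n}_\infty\to0$.

We use the solution of the distortion problem by E. Odell and Th. Schlumprecht in the following form.

\begin{thm}[{\cite[\S3]{OS}}]\label{os}
For every $\ee>0$ there are subsets $C_j$ $(j\in\om)$ of the unit sphere of $\ell_2$, each at distance zero from the unit sphere of every infinite-dimensional subspace, such that $\sum_i|x(i)y(i)|\le\ee$ whenever $x\in C_j$, $y\in C_k$ and $j\ne k$.
\end{thm}

We need a version which does not depend on the order of the coordinates. Symmetric forms of Theorem \ref{os} are due to B. Maurey \cite{Ma}; we derive the one we use.

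\begin{lem}\label{types}
For every $0<\eta<1$ there are sets $\cA_j$ $(j\in\om)$ of probability vectors on $\ka$ with the following properties.
\begin{enumerate}
\item[(i)] $\nrm p_\infty\le\eta$ for all $p\in\cA_j$.
\item[(ii)] $\ov(p,p')\le\eta$ whenever $p\in\cA_j$, $p'\in\cA_k$ and $j\ne k$.
\item[(iii)] The convex hull of every flat sequence meets every $\cA_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Theorem \ref{os} with $\ee=\eta/12$. Let $\cB_j$ consist of the probability vectors $b$ on $\om$ with $\nrm{\sqrt b-|x|}_2\le\ee$ for some $x\in C_j$. Since $b\wedge b'\le\sqrt{bb'}$, members of different sets $\cB_j$ have overlap at most $\eta/4$. If $(b_n)$ are disjointly supported probability vectors on $\om$, then some unit vector $\sum t_n\sqrt{b_n}$ (a finite sum) is within $\ee$ of a point of $C_j$. So the convex combination $\sum t_n^2b_n$ lies in $\cB_j$.

For $0<t\le1$ define a probability vector $\phi(t)$ on $\om$ by
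\[ \phi(t)(i)=\max\big\{0,\,1-|\sqrt{\log(1/t)}-i|\big\}. \]
Then $\nrm{\phi(at)-\phi(t)}_1\to0$ as $t\to0$, uniformly for $a$ in compact subsets of $(0,1]$. For $x\in c_{00}$ with $0\le x\le1$ put $x^\sharp=\sum_{\ga\in\supp x}x(\ga)\phi(x(\ga))$. Choose $0<t_0\le\eta$ such that $\nrm{\phi(t)-\phi(t')}_1\le\eta/8$ whenever $0<\eta t/16\le t'\le t\le t_0$. Let $\cA_j$ consist of the probability vectors $p$ such that $\nrm p_\infty\le t_0$ and $\nrm{p^\sharp-b}_1\le\eta/4$ for some $b\in\cB_j$. Then (i) holds.

Let $p,p'$ be as in (ii). The coordinates where one of them is less than $\eta/16$ times the other contribute at most $\eta/8$ to $\ov(p,p')$. At the remaining coordinates of the common support, $\phi(p(\ga))$ and $\phi(p'(\ga))$ have overlap at least $1-\eta/8$. Hence $\ov(p,p')\le\ov(p^\sharp,p'^\sharp)+\eta/4\le\eta$.

Finally, a flat sequence has a subsequence $(p_n)$ such that the $p_n^\sharp$ are disjointly supported, $\nrm{p_n}_\infty\le t_0$, and
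\[ \nrm{(ap_n)^\sharp-ap_n^\sharp}_1\le2^{-n-2}\eta\qquad(0\le a\le1). \]
For small $a$ the last inequality holds because both vectors have norm $a$. Choose convex coefficients with $\sum a_np_n^\sharp\in\cB_j$. Then $\sum a_np_n\in\cA_j$.
\end{proof}

\section{A coding principle}

In this section we isolate the property of $\ka$ on which the construction depends, and we use it to produce quasi-linear maps.

A \emph{marked vector} is a pair $(\be,v)$ with $\be<\ka$, $v\in c_{00}$, $v\ge0$ and $\nrm v_1\le1$. A set $\cC$ of marked vectors is \emph{$\eta$-coherent} if $\ov(v,v')\le\eta$ whenever $(\be,v),(\be',v')\in\cC$ and $\be\ne\be'$.

\begin{defn}\label{coding}
A \emph{coding} on $\ka$ is a countable family $\fC$ of sets of marked vectors, together with an assignment of a \emph{target} $\be<\ka$ and a \emph{weight} $c>0$ to every flat sequence $(p_n)$, such that the following holds.

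For every $\eta>0$ there is a flat sequence $(b_i)$ in $\conv\{p_n:n\ge1\}$ such that, whenever $|x|\in\conv\{b_i:i\ge1\}$, there are $y\in\{x,-x\}$, an $\eta$-coherent set $\cC\in\fC$ and vectors $0\le v\le y^+$ and $0\le w\le y^-$ satisfying
\begin{enumerate}
\item[(C1)] $(\be,v)\in\cC$ and $\nrm v_1\ge2c$;
\item[(C2)] $\nrm{y^--w}_1\le c$, and $\ov(w,v')\le\eta$ for all $v'$ with $(\be,v')\in\cC$.
\end{enumerate}
\end{defn}

Note that the target and the weight do not depend on $\eta$. The next lemma contains all the set theory in Theorem \ref{main}. We postpone its proof to \S5.

\begin{lem}\label{mainlemma}
If $\ka\le2^{\aleph_0}$ or $\ka$ fails the free set property, then there is a coding on $\ka$.
\end{lem}

The following proposition gives bounded quasi-linear maps which are far from linear on every flat sequence, in the direction of its target. The coding of finite histories in its proof goes back to Maurey and H. P. Rosenthal \cite{MR}, and its combination with asymptotic sets to W. T. Gowers and Maurey \cite{GM}. The passage from an almost additive function on the positive cone to a quasi-linear map is as in \cite{K2}.

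\begin{prop}\label{maps}
Fix a coding on $\ka$. Let $L,R\ge1$ be integers and put $M=\lceil9e^{10L}\rceil$. There is a continuous $8$-quasi-linear map $F$ from $(c_{00},\nrm\cdot_1)$ to itself with the following properties.
\begin{enumerate}
\item[(F1)] $\nrm{F(x)}_1\le2L\nrm x_1$ for all $x$.
\item[(F2)] $F(x)=0$ if $|\supp x|\le R$.
\item[(F3)] Let $(p_n)$ be a flat sequence with target $\be$ and weight $c\ge1/L$. Let $S=-S\subseteq c_{00}$, and suppose that for some $N$ every element of $\conv\{p_n:n>N\}$ is the modulus of an element of $S$. Then there are disjointly supported $y_1,\dots,y_M\in S$ such that $\nrm{F(y_l)}_1\le2$ for all $l$, while
\[ F\Big(\frac1M\sum_{l=1}^My_l\Big)(\be)\ge cL-1. \]
\end{enumerate}
\end{prop}

\begin{proof}
Put $\eta=1/(RM^2)$ and take the sets $\cA_j$ of Lemma \ref{types}. Fix an injection $\sigma$ from the finite sequences in $\fC$ into $\om$. Say that non-negative vectors $v_1,\dots,v_M$ \emph{follow} a sequence $(\cC_1,\dots,\cC_M)$ of $\eta$-coherent members of $\fC$ if each $v_l$ is dominated by an element of $\cA_{\sigma(\cC_1,\dots,\cC_{l-1})}$. For $\be<\ka$ let $P_\be$ be the set of all averages $\frac1M\sum_lv_l$, where $(v_l)$ follows some $(\cC_l)$ and $(\be,v_l)\in\cC_l$ for every $l$. Every $p\in P_\be$ has $\nrm p_1\le1$ and $\nrm p_\infty\le\eta$.

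Suppose that $(w_l)$ follows $(\cC_l)$, that $(v'_l)$ follows $(\cC'_l)$, and that $\ov(w_l,v'_l)\le\eta$ whenever $\cC_l=\cC'_l$. Then $\ov(w_l,v'_{l'})\le\eta$ for all pairs $(l,l')$, except possibly when $l=l'$ is the first index with $\cC_l\ne\cC'_l$. Therefore
\begin{equation}\label{tree}
\ov\Big(\frac1M\sum_lw_l,\frac1M\sum_lv'_l\Big)\le\frac{1+M^2\eta}M\le\frac2M.
\end{equation}
By coherence, this gives
\begin{equation}\label{apart}
\ov(p,p')\le2/M\qquad(p\in P_\be,\ p'\in P_{\be'},\ \be\ne\be').
\end{equation}
The $M$ values of $\sigma$ along a sequence $(\cC_l)$ are distinct, so we also have
\begin{equation}\label{single}
\ov(a,p)\le1/M+M\eta\le2/M\qquad(a\in\cA_j,\ p\in P_\be).
\end{equation}

For $x\ge0$ and $\la>0$ define
\[ g_\be(x,\la)=\sup\Big\{\ov\Big(x,\sum_{i=1}^nt_i^2q_i\Big)-\la\sum_{i=1}^nt_i\ :\ n\ge0,\ t_i>0,\ q_i\in P_\be\Big\}, \]
and write $g=(g_\be)_{\be<\ka}$. The number $g_\be(x,\la)$ lies in $[0,\nrm x_1]$. It is non-decreasing in $x$ and non-increasing in $\la$, and $g(a^2x,a\la)=a^2g(x,\la)$ for $a>0$. The lattice inequalities $x\wedge u+y\wedge u'\le(x+y)\wedge(u+u')$ and $(x+y)\wedge u\le x\wedge u+y\wedge u$ give
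\begin{align}
g(x,\la)+g(y,\la)&\le g(x+y,\la),\label{super}\\
g(x+y,\la+\la')&\le g(x,\la)+g(y,\la'),\label{sub}\\
g_\be(x+y,\la)&\le g_\be(x,\la)+\nrm y_1.\label{lip}
\end{align}
Moreover,
\begin{equation}\label{zero}
g_\be(x,\la)=0\quad\text{if $\nrm x_1\le1$ and $\ov(x,q)\le\la^2$ for all $q\in P_\be$.}
\end{equation}
Indeed, $\ov(x,t^2q)$ is then at most $\min\{t^2,\la^2\}$ for $t\le1$ and at most $\min\{1,t^2\la^2\}$ for $t\ge1$. In both cases it is at most $\la t$.

\begin{claim}\label{sum}
If $\la\ge e^{-L}\nrm x_1^{1/2}$, then $g(x,\la)\in c_{00}$ and $\nrm{g(x,\la)}_1\le2\nrm x_1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{sum}]
We may assume that $\nrm x_1=1$ and $\la=e^{-L}$. Consider a choice of $(t_i,q_i)$ which gives a positive value in the definition of $g_\be(x,\la)$. Deleting the terms with $t_i<\la$ does not decrease this value. So we may assume that $\la\le t_i\le\la^{-1}$ and $1\le n\le\la^{-2}$. The vector $u=x\wedge\sum t_i^2q_i$ then has $\nrm u_1>\la^2$.

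Let $u_1,\dots,u_k$ be such vectors for $k\le3\la^{-2}$ distinct ordinals $\be$. By \eqref{apart}, any two of them have overlap at most $2\la^{-6}/M$. Hence
\[ k\la^2<\sum_j\nrm{u_j}_1\le\Big\|\bigvee_ju_j\Big\|_1+\sum_{j<j'}\ov(u_j,u_{j'})\le1+\frac{9\la^{-10}}M\le2. \]
The interval $[2\la^{-2},3\la^{-2}]$ contains an integer, so fewer than $2\la^{-2}$ ordinals have $g_\be(x,\la)>0$. The displayed bound, applied to all of them, proves the claim.
\end{proof}

For non-zero $x\ge0$ and $a\ge\nrm x_1^{1/2}$ put
\[ I(x,a)=\int_0^Lg(x,ae^{-r})\,dr,\qquad\Phi(x)=I(x,\nrm x_1^{1/2}), \]
and let $\Phi(0)=0$. Then $\Phi$ is positively homogeneous, takes values in $c_{00}$, and satisfies $\nrm{\Phi(x)}_1\le2L\nrm x_1$. Replacing $a$ by $a'\ge a$ shifts the interval of integration by $\log(a'/a)$. So Claim \ref{sum} gives
\[ \nrm{I(x,a)-I(x,a')}_1\le2\nrm x_1\log(a'/a). \]

Let $x,y\ge0$ be non-zero, and let $a,b,d$ be the square roots of the norms of $x$, $y$ and $x+y$. By \eqref{super} and \eqref{sub}, the vector $\Phi(x+y)-\Phi(x)-\Phi(y)$ lies between
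\[ I(x,d)-I(x,a)+I(y,d)-I(y,b)\quad\text{and}\quad I(x+y,d)-I(x+y,a+b). \]
Its norm is thus at most $2\big(a^2\log\frac da+b^2\log\frac db+d^2\log\frac{a+b}d\big)$. Using $d^2=a^2+b^2$, $\log(1+t^2)\le t$ and $\log(1+t)\le t$, we get
\begin{equation}\label{cone}
\nrm{\Phi(x+y)-\Phi(x)-\Phi(y)}_1\le4ab\le2\nrm{x+y}_1.
\end{equation}
The first inequality shows that $\Phi$ is continuous: compare $\Phi(x)$ and $\Phi(x')$ with $\Phi(x\wedge x')$.

Define $F(x)=\Phi(x^+)-\Phi(x^-)$. This map is continuous and homogeneous, and it satisfies (F1). If $z=x+y$, then $z^++x^-+y^-=z^-+x^++y^+$, and this vector has norm at most $\nrm x_1+\nrm y_1$. Two applications of \eqref{cone} to each side show that $F$ is $8$-quasi-linear. A probability vector with at most $R$ non-zero coordinates has overlap at most $R\eta\le e^{-2L}$ with every element of every $P_\be$. So (F2) follows from \eqref{zero}.

It remains to prove (F3). Take $(b_i)$ from Definition \ref{coding}. After discarding finitely many terms, it lies in $\conv\{p_n:n>N\}$. Suppose that $y_k$ and $\cC_k$ have been chosen for $k<l$. By Lemma \ref{types}, some convex combination of the $b_i$, disjoint from these $y_k$, lies in $\cA_{\sigma(\cC_1,\dots,\cC_{l-1})}$. It equals $|x|$ for some $x\in S$. Let $y_l,\cC_l,v_l,w_l$ be given by Definition \ref{coding} for this $x$.

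We have $2/M\le e^{-2L}/(2L)$. So \eqref{single} and \eqref{zero} give $\Phi(y_l^\pm)=0$ if $\nrm{y_l^\pm}_1\ge1/(2L)$. Otherwise $\nrm{\Phi(y_l^\pm)}_1\le1$. Thus $\nrm{F(y_l)}_1\le2$.

Let $y,v,w$ be the averages of the $y_l$, the $v_l$ and the $w_l$. Then $v\in P_\be$ and $v\le y^+$, so $g_\be(y^+,\la)\ge2c-\la$. Hence $\Phi(y^+)(\be)\ge2cL-1$. It is now enough to show that $\Phi(y^-)(\be)\le cL$. This is clear if $\nrm{y^-}_1\le c$. Otherwise every $\la$ occurring in the integral satisfies $\la^2\ge e^{-2L}c\ge2/M$. By (C2) and \eqref{tree}, $\ov(w,q)\le2/M$ for all $q\in P_\be$. So \eqref{lip} and \eqref{zero} give $g_\be(y^-,\la)\le\nrm{y^--w}_1\le c$, as required.
\end{proof}

\section{Consequences for quasi-Banach spaces}

We construct the space of Theorem \ref{main} in \S4.1 and \S4.2, and we establish its main property in \S4.3. In these subsections we fix a coding on $\ka$, as we may by Lemma \ref{mainlemma}. Theorem \ref{positive} and Corollary \ref{cor} are proved in \S4.4.

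\subsection{An Orlicz norm}

We first transfer the maps of Proposition \ref{maps} to a norm in which long averages of unit vectors are small. Put $\psi(0)=0$ and
\[ \psi(t)=\exp\big(1-\sqrt{1+\log(1/t)}\big)\quad(0<t\le1),\qquad\psi(t)=\sqrt t\quad(t\ge1). \]
Then $\psi$ is increasing and $\psi(t)\ge\sqrt t$. It is slowly varying: $\psi(at)/\psi(t)\to1$ as $t\to0$, uniformly for $a$ in compact subsets of $(0,\infty)$. The odd function $\Psi(t)=t\psi(|t|)$ is convex on $[0,\infty)$, and we apply it to vectors coordinatewise. Let
\[ \nrm x_\Psi=\inf\{\la>0:\nrm{\Psi(x/\la)}_1\le1\}\qquad(x\in c_{00}). \]
This is a lattice norm with $\nrm x_\infty\le\nrm x_\Psi\le\nrm x_1$. Testing with $\la=\psi(\sqrt t)\ge\sqrt t$, we see that
\begin{equation}\label{small}
\nrm z_\Psi\le\psi(\sqrt t)\qquad\text{if $\nrm z_1\le1$ and $\nrm z_\infty\le t\le1$.}
\end{equation}

Define $\mu(0)=0$ and $\mu(x)=\nrm x_\Psi\Psi(x/\nrm x_\Psi)$. This map is homogeneous, preserves supports, satisfies $\nrm{\mu(x)}_1=\nrm x_\Psi$, and is continuous on finite-dimensional subspaces.

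\begin{lem}\label{mu}
\begin{enumerate}
\item[(i)] For every $\ee>0$ there is an integer $R(\ee)$ such that, for all $x,y\in c_{00}$, we can write $\mu(x+y)-\mu(x)-\mu(y)=a+b$ with $a,b$ disjointly supported, $|\supp a|\le R(\ee)$ and $\nrm b_1\le\ee(\nrm x_\Psi+\nrm y_\Psi)$.
\item[(ii)] Let $(u_n)$ be disjointly supported, with $\nrm{u_n}_\Psi=1$ and $\nrm{u_n}_\infty\to0$. Then $(|\mu(u_n)|)$ is flat. After passing to a subsequence, we have
\[ \Big\|\mu\Big(\sum_{n>N}a_nu_n\Big)-\sum_{n>N}a_n\mu(u_n)\Big\|_1\le2^{-N} \]
for all $N\ge2$ and all finitely supported $(a_n)_{n>N}$ with $\sum|a_n|=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Assume that $\ee<1$ and $\nrm x_\Psi+\nrm y_\Psi=1$. Put $\de=\ee/9$ and $h=|x|+|y|$, so that $\nrm{\Psi(h)}_1\le1$. Choose $t_0>0$ such that $|\psi(at)-\psi(t)|\le\de\psi(t)$ for $t\le t_0$ and $\de\le a\le1/\de$. The set $H=\{\ga:h(\ga)>t_0\}$ has at most $1/\Psi(t_0)$ elements. Since $z\mapsto z\psi(h)$ is linear, it suffices to show that
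\[ \sum_{\ga\notin H}\big|\mu(z)(\ga)-z(\ga)\psi(h(\ga))\big|\le3\de \]
for every non-zero $z\in\{x,y,x+y\}$.

Let $\la=\nrm z_\Psi\le1$. The inequality $s\psi(t)\le\Psi(s)+\Psi(t)$ for $s,t\ge0$ gives $\nrm{z\psi(h)}_1\le2\la$. This settles the case $\la\le\de$. If $\la>\de$, then the term with index $\ga$ is at most $\de\Psi(h(\ga))$. When $|z(\ga)|\le\de h(\ga)$, this holds because $|z(\ga)|/\la\le h(\ga)$. Otherwise it holds by the choice of $t_0$.

(ii) The first assertion follows from $|\mu(u_n)|\le|u_n|$. By slow variation we can pass to a subsequence with $\nrm{\Psi(tu_n)-t\Psi(u_n)}_1\le2^{-n}$ for $|t|\le2$; for small $t$ both vectors have norm at most $|t|$. Let $v=\sum_{n>N}a_nu_n$. Then
\[ \Big\|\la\Psi(v/\la)-\sum_{n>N}a_n\mu(u_n)\Big\|_1\le2^{-N}\qquad(1/2\le\la\le1). \]
The case $\la=1/2$ shows that $\nrm v_\Psi\ge1/2$. So we may take $\la=\nrm v_\Psi$.
\end{proof}

Put $M_0=1$. For $k\ge1$ choose, in this order, a number $\de_k$ and integers $L_k$, $M_k$, $R_k$ with
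\begin{equation}\label{param}
\begin{gathered}
\de_k=\frac{2^{-k}}{50M_{k-1}},\qquad\de_kL_k\ge k\Big(1+\sum_{i<k}L_i\Big),\\
M_k=\lceil9e^{10L_k}\rceil,\qquad R_k=\max\{R(1/L_k),4^{L_k}\}.
\end{gathered}
\end{equation}
Let $F_k$ be the map of Proposition \ref{maps} for $L_k$ and $R_k$, and let $G_k=F_k\circ\mu$. We regard $G_k$ as a map from $(c_{00},\nrm\cdot_\Psi)$ to $(c_{00},\nrm\cdot_1)$.

Each $G_k$ is $50$-quasi-linear. Indeed, let $\nrm x_\Psi+\nrm y_\Psi=1$ and write $\mu(x+y)=\mu(x)+\mu(y)+a+b$ as in Lemma \ref{mu}(i) with $\ee=1/L_k$. The norms of the four terms add up to at most $3$, so the error in \eqref{log} is at most $48$. Also $F_k(a)=0$ and $\nrm{F_k(b)}_1\le2$.

Define
\[ \Omega=\sum_{k\ge1}\de_kG_k. \]
By (F2), only finitely many terms are non-zero on a given finite-dimensional subspace. So $\Omega$ maps $c_{00}$ to $c_{00}$, is continuous on finite-dimensional subspaces, and is $1$-quasi-linear. If $G_k(x)\ne0$, then $2L_k\le\log_2|\supp x|$. Hence (F1) gives
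\begin{equation}\label{growth}
\nrm{\Omega(x)}_1\le\nrm x_\Psi\log_2|\supp x|\qquad(x\ne0).
\end{equation}
We write $\Delta(x_1,\dots,x_d)=\Omega(\sum_ix_i)-\sum_i\Omega(x_i)$.

\subsection{The space}

Following Kalton and N. T. Peck \cite{KP}, equip $Y_0=c_{00}\times c_{00}$ with the quasi-norm
\[ \nrm{(z,x)}_\Omega=\nrm{z-\Omega(x)}_1+\nrm x_\Psi. \]
It satisfies the triangle inequality up to the factor $2$. So there are a $\frac12$-norm $\nrm\cdot_Y$ and $0<\rho\le1$ with $\rho\nrm y_\Omega\le\nrm y_Y\le\nrm y_\Omega$. Let $Y$ be the completion of $Y_0$.

There is a constant $C_0$ such that, for all $r\ge0$,
\begin{equation}\label{decay0}
\nrm{(0,z)}_Y\le C_0(r+1)^{-4}\qquad\text{if $\nrm z_1\le1$ and $\nrm z_\infty\le2^{-r}$.}
\end{equation}
To see this, let $z_i$ be the restriction of $z$ to the set where $2^{-i-1}<|z|\le2^{-i}$. This set has fewer than $2^{i+1}$ elements. By \eqref{small} and \eqref{growth}, $\nrm{(0,z_i)}_Y\le(i+2)\psi(2^{-i/2})$, which tends to zero faster than any power of $1/i$. Now add the square roots over $i\ge\lfloor r\rfloor$.

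The map $Jz=(z,0)$ extends to an operator $J:\ell_1(\ka)\to Y$ with $\rho\nrm z_1\le\nrm{Jz}_Y\le\nrm z_1$. By \eqref{decay0}, there is $0<\tau\le1$ such that $Tz=(0,\tau z)$ extends to an operator $T:\ell_1(\ka)\to Y$ of norm at most $\rho/10$. Then
\[ \nrm{(J-T)z}_Y\ge(1-10^{-1/2})^2\rho\nrm z_1\ge\tfrac25\rho\nrm z_1, \]
so $J-T$ has closed range.

\begin{defn}
Let $X=Y/(J-T)(\ell_1(\ka))$, with quotient map $Q$. Put $K=QJ=QT$, and $\theta(x)=Q(\Omega(x),x)$ for $x\in c_{00}$.
\end{defn}

Thus $K:\ell_1(\ka)\to X$ has norm at most $1$, the map $\theta$ is homogeneous, and $\nrm{\theta(x)}_X\le\nrm x_\Psi$. We also have
\begin{gather}
\theta\Big(\sum_ix_i\Big)-\sum_i\theta(x_i)=K\Delta(x_1,\dots,x_d),\label{theta}\\
\nrm{Kz}_X\le C_0(r+1)^{-4}\qquad\text{if $\nrm z_1\le1$ and $\nrm z_\infty\le2^{-r}$.}\label{decay}
\end{gather}

\begin{lem}\label{density}
The operator $K$ is injective. The space $X$ is infinite-dimensional and has density $\ka$.
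\end{lem}

\begin{proof}
The map $(z,x)\mapsto x$ extends to an operator $q:Y\to c_0(\ka)$ of norm at most $1/\rho$, with $qJ=0$ and $qTz=\tau z$. If $Kz=0$, then $Jz=(J-T)z'$ for some $z'$. Applying $q$ gives $z'=0$, and so $z=0$. In particular, $X$ is infinite-dimensional.

The density is at most $\ka$, because $Y_0$ has linear dimension $\ka$. Let $\al\ne\be$, and let $y=T(e_\al-e_\be)-(J-T)z$ be any lift of $Ke_\al-Ke_\be$. Then
\[ \tfrac25\rho\nrm z_1\le\big(\nrm y_Y^{1/2}+(\rho/5)^{1/2}\big)^2. \]
If $\nrm y_Y\le\rho/200$, this forces $\nrm z_1\le3/4$. In that case
\[ \nrm y_Y\ge\rho\nrm{qy}_\infty=\rho\tau\nrm{e_\al-e_\be+z}_\infty\ge\rho\tau/4. \]
So the vectors $Ke_\al$ $(\al<\ka)$ are uniformly separated.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We need two more lemmas. The first shows that every infinite-dimensional subspace of $X$ almost contains vectors $\theta(u)$ where $u$ has small coordinates.

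\begin{lem}\label{flat}
Let $W$ be an infinite-dimensional subspace of $X$, let $E\subseteq\ka$ be finite and let $\ee>0$. There is $u\in c_{00}$, vanishing on $E$, with $\nrm u_\Psi=1$, $\nrm u_\infty<\ee$ and $\dist(\theta(u),W)<\ee$.
\end{lem}

\begin{proof}
Let $d$ be large and let $\mathbb S$ be the unit sphere of $\ell_1^d$. Take an odd homeomorphism $t\mapsto w(t)$ from $\mathbb S$ onto the unit sphere of a $d$-dimensional subspace of $W$. Triangulate $\mathbb S$ symmetrically, so finely that $\nrm{w(t)-w(t')}_X\le d^{-3}$ for $t,t'$ in a common simplex. Put $C=2/\rho$. For every vertex $t$ choose $y(t)\in Y_0$ such that
\[ \nrm{y(t)}_\Omega\le C,\qquad\nrm{Qy(t)-w(t)}_X\le d^{-3},\qquad y(-t)=-y(t). \]
Extend $y$ affinely over the simplices. A simplex has at most $d$ vertices, so $\nrm{Qy(t)-w(t)}_X\le4/d$ for all $t\in\mathbb S$.

Write $y(t)=(\Omega(x(t))+z(t),x(t))$, so that $Qy(t)=\theta(x(t))+Kz(t)$. The maps $x$ and $z$ are odd and continuous from $\mathbb S$ to $\ell_1(\ka)$. By convexity and \eqref{log},
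\[ \nrm{x(t)}_\Psi\le C,\qquad\nrm{z(t)}_1\le C(1+\lceil\log_2d\rceil). \]
Apply the function $h(s)=\operatorname{sign}(s)\max\{|s|-d^{-1/2},0\}$ coordinatewise, and set
\[ H(t)=\big(h(x(t)),\,h(z(t)),\,x(t)|_E\big). \]
By compactness, only finitely many coordinates of $H$ are ever non-zero. So $H$ is an odd continuous map into some $\mathbb R^m$. Since $\Psi(s)\ge s^{3/2}$ for $s\ge0$, the number of non-zero coordinates of each $H(t)$ is at most
\[ (C\sqrt d)^{3/2}+C\sqrt d\,(1+\lceil\log_2d\rceil)+|E|, \]
which is less than $d$ when $d$ is large. A Vandermonde matrix gives a linear map $V:\mathbb R^m\to\mathbb R^{d-1}$ whose kernel contains no non-zero vector with fewer than $d$ non-zero coordinates. By the Borsuk--Ulam theorem, $VH(t)=0$ for some $t$. Hence $H(t)=0$.

For this $t$, the vector $x(t)$ vanishes on $E$, and both $x(t)$ and $z(t)$ have supremum norm at most $d^{-1/2}$. By \eqref{decay}, $\nrm{Kz(t)}_X=O((\log d)^{-3})$. Thus $\nrm{\theta(x(t))-w(t)}_X\to0$ as $d\to\infty$. For large $d$ we get $\nrm{x(t)}_\Psi\ge\nrm{\theta(x(t))}_X\ge1/2$, and $u=x(t)/\nrm{x(t)}_\Psi$ is as required.
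\end{proof}

The second lemma shows that $\theta$ is additive, up to a bounded error, on sums of any length, provided that we may choose the signs. Let $\cD$ be the set of all finite sums $\sum_{r\in\om}z_r$ with $\nrm{z_r}_1\le8$ and $\nrm{z_r}_\infty\le8\cdot2^{-r/4}$. This set is convex and symmetric, and $K(\cD)$ is bounded by \eqref{decay}.

\begin{lem}\label{signs}
If $\sum_{n=1}^d\nrm{x_n}_\Psi\le1$, then $\Delta(\ee_1x_1,\dots,\ee_dx_d)\in\cD$ for some signs $\ee_n=\pm1$.
\end{lem}

\begin{proof}
We may assume that $a_n=\nrm{x_n}_\Psi>0$ for all $n$. Put $t_n=\sum_{m<n}a_m$, and choose the signs independently and uniformly at random. For a half-open dyadic interval $I\subseteq[0,1)$ let
\[ N_I=\{n:t_n\in I,\ a_n\le|I|\},\qquad x_I=\sum_{n\in N_I}\ee_nx_n. \]
Then $\sum_{n\in N_I}a_n\le2|I|$. If $I'$ and $I''$ are the halves of $I$, then $x_I$ is the sum of $x_{I'}$, $x_{I''}$ and at most two further terms $\ee_nx_n$. Let $d_I$ be the value of $\Delta$ at these summands. By \eqref{log}, $\nrm{d_I}_1\le4|I|$.

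Put $z_r=\sum_{|I|=2^{-r}}d_I$. Then $\nrm{z_r}_1\le4$, only finitely many $z_r$ are non-zero, and their sum telescopes to $\Delta(\ee_1x_1,\dots,\ee_dx_d)$. Each $d_I$ is an odd function of $(\ee_n)_{n\in N_I}$. So the summands of $z_r$ are independent and have mean zero, which gives $\mathbb E\nrm{z_r}_2^2\le16\cdot2^{-r}$. Therefore $\mathbb E\sum_r2^{r/2}\nrm{z_r}_2^2<64$. For some choice of signs we have $\nrm{z_r}_\infty\le8\cdot2^{-r/4}$ for all $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(W_n)$ be a decreasing sequence of infinite-dimensional closed subspaces of $X$. By Lemma \ref{flat} there are disjointly supported $u_n$ with
\[ \nrm{u_n}_\Psi=1,\qquad\nrm{u_n}_\infty\to0,\qquad\dist(\theta(u_n),W_n)<4^{-n}. \]
These properties pass to subsequences, so we may assume the conclusion of Lemma \ref{mu}(ii). Let $\be$ and $c$ be the target and the weight of the flat sequence $(|\mu(u_n)|)$.

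\begin{claim}\label{approx}
There is a constant $C_1$ such that for every sufficiently large $k$ there is $z_k\in c_{00}$ with
\[ \nrm{z_k}_1\le2,\qquad z_k(\be)\ge c-1/L_k,\qquad\dist(Kz_k,W_k)\le C_1/k. \]
\end{claim}

\begin{proof}[Proof of Claim \ref{approx}]
Fix $k$ with $cL_k\ge1$, and write $M=M_k$. Choose $N>k$ with $2^{-N}\le1/L_k$. Let $S$ consist of the finite sums $\sum_{n>N}a_n\mu(u_n)$ such that $\sum|a_n|=1$ and $\Delta((a_nu_n)_n)\in\cD$. By Lemma \ref{signs}, $S$ satisfies the hypothesis of (F3). Let $y_l=\sum_na^l_n\mu(u_n)$ $(1\le l\le M)$ be the vectors given by (F3) for $F_k$. Put
\[ v_l=\sum_na^l_nu_n,\qquad v=\frac1M\sum_lv_l,\qquad y=\frac1M\sum_ly_l,\qquad z_k=\frac{F_k(y)}{L_k}. \]
The first two assertions follow from (F1) and (F3). For the third, we estimate the vector
\[ \xi=\Omega(v)-\frac1M\sum_l\Omega(v_l)=\sum_i\de_i\Big(G_i(v)-\frac1M\sum_lG_i(v_l)\Big) \]
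in two ways.

First, a term with $i<k$ has norm at most $4L_i$, by (F1). A term with $i>k$ has norm at most $50\de_iM\le2^{-i}$, by \eqref{log} and \eqref{param}. For $i=k$, Lemma \ref{mu}(ii) shows that $\nrm{\mu(v)-y}_1$ and $\nrm{\mu(v_l)-y_l}_1$ are at most $1/L_k$. Quasi-linearity, (F1) and (F3) then give $\nrm{G_k(v)-F_k(y)}_1\le18$ and $\nrm{G_k(v_l)}_1\le20$. So this term is within $38\de_k\le1$ of $\de_kL_kz_k$. Altogether,
\begin{equation}\label{signal}
\nrm{\xi-\de_kL_kz_k}_1\le4\Big(1+\sum_{i<k}L_i\Big)\le\frac{4\de_kL_k}k.
\end{equation}

Second, write $v=\sum_{n>N}b_nu_n$, so that $|b_n|\le1$. By \eqref{theta} and the convexity of $\cD$,
\[ K\xi=\theta(v)-\frac1M\sum_l\theta(v_l)\in\theta(v)-\sum_{n>N}b_n\theta(u_n)-K(\cD). \]
Here $\nrm{\theta(v)}_X\le1$, and the distance from $\sum b_n\theta(u_n)$ to $W_k$ is at most $(\sum_{n>N}2^{-n})^2\le1$. So $\dist(K\xi,W_k)$ is bounded independently of $k$. Dividing by $\de_kL_k\ge k$ and using \eqref{signal}, we obtain the claim.
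\end{proof}

Choose increasing indices $k_j\ge4^j$ such that $(z_{k_j})$ converges pointwise to some $z\in\ell_1(\ka)$. Then $\nrm z_1\le2$ and $z(\be)\ge c$. By Lemma \ref{density}, $Kz\ne0$.

The convergence is also weak convergence in $\ell_2(\ka)$. By Mazur's theorem there are $z'_m\in\conv\{z_{k_j}:j\ge m\}$ with $\nrm{z'_m-z}_\infty\to0$. Since $\nrm{z'_m-z}_1\le4$, it follows from \eqref{decay} that $Kz'_m\to Kz$. For fixed $n$ and $m\ge n$,
\[ \dist(Kz'_m,W_n)^{1/2}\le\sum_{j\ge m}(C_1/k_j)^{1/2}, \]
and this tends to zero as $m\to\infty$. So $Kz$ belongs to every $W_n$.

The closed spans of the tails of a basic sequence have intersection $\{0\}$. Hence $X$ has no basic sequence, and Lemma \ref{density} gives the remaining assertions.
\end{proof}

\subsection{Basic sequences from a partition relation}

\begin{proof}[Proof of Theorem \ref{positive}]
Let $\nrm\cdot$ be an $F$-norm on the space, and choose distinct vectors $x_\al$ $(\al<\ka)$. For $e=\{\al<\be\}$ put $d_e=x_\be-x_\al$. Enumerate the finitely supported rational sequences as $(a^i)_{i\in\om}$. Color $(e_0,\dots,e_m)$ by the list of integers
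\[ \Big\lfloor m\Big\|\sum_{n\le m}a^i_nd_{e_n}\Big\|\Big\rfloor\qquad(i\le m,\ \supp a^i\subseteq\{0,\dots,m\}). \]
Let $s_n=\{\al_n<\be_n<\ga_n\}$ be given by $\mathrm P(\ka)$. Letting $m\to\infty$, we see that for rational coefficients the norm of a finite sum $\sum a_nd_{e_n}$ does not depend on the choice of $e_n\in[s_n]^2$. By continuity, the same holds for real coefficients.

Put $d_n=x_{\be_n}-x_{\al_n}$, $d'_n=x_{\ga_n}-x_{\be_n}$ and $d''_n=x_{\ga_n}-x_{\al_n}$. For every $A\subseteq\om$,
\[ \sum_{n\in A}a_nd_n=\Big(\sum_{n\in A}a_nd''_n+\sum_{n\notin A}a_nd_n\Big)-\Big(\sum_{n\in A}a_nd'_n+\sum_{n\notin A}a_nd_n\Big). \]
Hence $\nrm{\sum_{n\in A}a_nd_n}\le2\nrm{\sum_na_nd_n}$. So the non-zero vectors $d_n$ are linearly independent, and the coordinate projections on their span are equicontinuous. These projections extend equicontinuously to the closed span, and $(d_n)$ is an unconditional basis of it.
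\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Combine Theorems \ref{main} and \ref{positive} with the facts in \S2.2. Part (1) uses (a), part (2) uses (b) and (e), and part (3) uses (c) and (d).
\end{proof}

\section{Proof of Lemma \ref{mainlemma}}

Suppose first that $\ka\le2^{\aleph_0}$, and fix an injection $\iota:\ka\to2^\om$. For a clopen set $U\subseteq2^\om$ let $\cC_U$ consist of the marked vectors $(0,v)$ with $\iota(\supp v)\subseteq U$. These countably many sets are $\eta$-coherent for every $\eta$. Give each flat sequence $(p_n)$ the target $0$ and the weight $1/4$, and take $b_i=p_i$. Given $x$, choose $y=\pm x$ with $\nrm{y^+}_1\ge1/2$. Choose $U$ containing $\iota(\supp y^+)$ and missing $\iota(\supp y^-)$. Then $\cC_U$, $v=y^+$ and $w=y^-$ satisfy (C1) and (C2).

For the rest of the section, suppose that $\ka$ fails the free set property. The plan is to find vectors such that two isomorphic copies of the same vector can overlap substantially only in matching positions. Positional arguments of this kind were used to code special sequences on $\om_1$ in \cite{ALT} and on $\om_n$ in \cite{LT}.

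The first step is known (see \cite{CS}). We include a proof, by a minimality argument of the kind used in \cite{Ko}.

\begin{lem}\label{dcc}
There is an algebra on $\ka$ with no infinite strictly decreasing sequence of subalgebras.
\end{lem}

\begin{proof}
Start from an algebra with no infinite free set and add Skolem functions. We obtain an algebra with no infinite free set and with the following property: for every term $t$, if $t(\bar\xi,\bar a)=\al$ has a solution $\bar\xi$ with entries below $\al$, then it has such a solution in $\gen{\al,\bar a}$.

Call a sequence $(\al_n)$ \emph{forward free} if $\al_n\notin\gen{\al_m:m>n}$ for all $n$. A strictly decreasing sequence of subalgebras would give such a sequence. The condition has finite character, so there would be a lexicographically least one, say $(\al_n)$.

Suppose that $\al_n=t(\bar\xi,\bar a)$, where the entries of $\bar\xi$ are below $\al_n$ and those of $\bar a$ lie in $\{\al_m:m>n\}$. We may take $\bar\xi$ in $\gen{\al_m:m\ge n}$. Some entry of $\bar\xi$ lies outside $\gen{\al_m:m>n}$. Replacing $\al_n$ by that entry gives a smaller forward free sequence, which is impossible. So no such equation holds. The $\al_n$ are distinct, and an increasing subsequence of them is therefore an infinite free set. This is a contradiction.
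\end{proof}

We fix such an algebra. Adding operations preserves the conclusion, so we may assume that one operation is an injection $\ka\times\ka\to\ka$.

A partial injection $\pi$ of $\ka$ is a \emph{partial isomorphism} if
\[ s(\bar a)<t(\bar a)\iff s(\pi\bar a)<t(\pi\bar a) \]
for all terms $s,t$ and all tuples $\bar a$ from $\dom\pi$. It then extends to an order-preserving isomorphism from $\gen{\dom\pi}$ onto $\gen{\ran\pi}$. Subalgebras are well ordered, so there is at most one order-preserving isomorphism between two of them.

Let $q_1,\dots,q_d$ be positive rationals with sum at most $1$, and let $\chi$ be a quantifier-free formula with $d+1$ variables in the language of the algebra and the order. Put
\[ \cC(\bar q,\chi)=\Big\{\Big(\be,\sum_{i=1}^dq_ie_{\ga_i}\Big):\text{the $\ga_i$ are distinct and $\chi(\be,\ga_1,\dots,\ga_d)$ holds}\Big\}. \]
Let $\fC$ be the countable family of these sets. We fix a flat sequence $(p_n)$ and look for its target and weight. In doing so we are free to pass to a subsequence.

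Let $I$ be an infinite set of indices. A set $A\subseteq\ka$ is \emph{$I$-positive} if $\limsup_{n\in I}p_n(A)>0$. It is an \emph{$I$-piece} if its \emph{mass} $\lim_{n\in I}p_n(A)$ exists and is positive, and $\gen B=\gen A$ for every $I$-positive $B\subseteq A$. A piece remains a piece, with the same mass, if we remove finitely many of its points or replace $I$ by an infinite set almost contained in $I$. Every $I$-positive set contains an $I'$-piece for some infinite $I'\subseteq I$. Indeed, by Lemma \ref{dcc} it has an $I$-positive subset $A$ for which $\gen A$ is minimal.

\begin{lem}\label{pieces}
There are an infinite set $I$ and a finite or infinite sequence $A_1,A_2,\dots$ of disjoint $I$-pieces whose masses add up to $1$.
\end{lem}

\begin{proof}
Recursively choose infinite sets $I_1\supseteq I_2\supseteq\cdots$ and $I_j$-pieces $A_j$, each disjoint from the earlier ones. At each step make the mass $m_j$ at least half the supremum of the masses available. Stop if the total reaches $1$.

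Suppose that the process does not stop, and let $I$ be infinite and almost contained in every $I_j$. Assume that $m=\sum_jm_j<1$. Choose $j(n)\to\infty$ so slowly that $p_n(A_1\cup\dots\cup A_{j(n)})\to m$ along $I$. The set
\[ \bigcup_{n\in I}\big(\supp p_n\setminus(A_1\cup\dots\cup A_{j(n)})\big) \]
is $I$-positive and meets each $A_j$ in a finite set. It contains an $I'$-piece of some mass $m'>0$, with $I'\subseteq I$. Up to finitely many points and indices, this piece was available at every step. So $m_j\ge m'/2$ for all $j$, which is absurd.
\end{proof}

Let $A=A_1$, and let $c$ be one eighth of its mass. Choose $r$ such that the masses of $A_1,\dots,A_r$ add up to more than $1-c$. Put $U=A_1\cup\dots\cup A_r$ and $H_j=\gen{A_j}$. Passing to a subsequence inside $I$ and renumbering, we may assume that $I$ contains all indices and that
\begin{equation}\label{rapid}
p_n(A)\ge6c,\qquad p_n(U)\ge1-c,\qquad\nrm{p_n}_\infty\sum_{k<n}|\supp p_k|\le2^{-n}
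\end{equation}
for all $n$.

Consider the indices $j\le r$ such that $H_j\ne H_1$ and there is an order-preserving isomorphism $h_j:H_1\to H_j$. For each of them choose a point moved by $h_j$. Let $\be\in H_1$ be the code of the tuple of these points under the iterated pairing operation. If there are no such indices, let $\be$ be any element of $H_1$. Then
\begin{equation}\label{moved}
h_j(\be)\ne\be\quad\text{for every such $j$.}
\end{equation}
We shall show that $\be$ and $c$ can serve as the target and the weight.

Call a partial isomorphism $\pi$ \emph{bad} if $\dom\pi\subseteq A$, $\pi$ has no fixed points, and one of the following holds:
\begin{enumerate}
\item[(B1)] $\ran\pi\subseteq A$;
\item[(B2)] $\ran\pi\subseteq U$, and $\pi\cup\{(\be,\be)\}$ is a partial isomorphism.
\end{enumerate}
Restrictions of bad maps are bad. For $p\ge0$ put
\[ p[\pi]=\sum_{\ga\in\dom\pi}\min\{p(\ga),p(\pi\ga)\}. \]

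\begin{lem}\label{mazur}
For every $\eta>0$ there is a flat sequence $(b_i)$ in $\conv\{p_n:n\ge1\}$ such that every $p\in\conv\{b_i:i\ge1\}$ has the following properties.
\begin{enumerate}
\item[(i)] $p[\pi]\le\eta/2$ for every bad $\pi$.
\item[(ii)] $p(B)\le\eta/2$ for every $B\subseteq A$ with $\be\notin\gen B$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal K_1$ be the set of bad maps with graph contained in $\bigcup_n(\supp p_n)^2$. Let $\mathcal K_2$ be the family of sets $B$ in (ii). The defining conditions, with (B1) and (B2) taken separately, have finite character. So $\mathcal K_1\subseteq2^{\ka\times\ka}$ and $\mathcal K_2\subseteq2^\ka$ are compact. On their disjoint union $\mathcal K$ define continuous functions $f_n$, with values in $[0,1]$, by $f_n(\pi)=p_n[\pi]$ and $f_n(B)=p_n(B)$.

We claim that $f_n\to0$ pointwise. An $I$-positive subset of $A$ generates $H_1$, which contains $\be$. This proves the claim on $\mathcal K_2$. Suppose that $\pi\in\mathcal K_1$ and $\limsup_np_n[\pi]>0$. Then for some $j\le r$ the restriction of $\pi$ to $\pi^{-1}(A_j)$ has $I$-positive domain and $I$-positive range. This restriction extends to an order-preserving isomorphism from $H_1$ onto $H_j$. If $H_j=H_1$, the isomorphism is the identity, although $\pi$ has no fixed points. If $H_j\ne H_1$, then (B1) fails, and (B2) gives $h_j(\be)=\be$. This contradicts \eqref{moved}.

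Thus $(f_n)$ is weakly null in $C(\mathcal K)$. By Mazur's theorem there are successive convex combinations $\sum_{n\in E_i}t_nf_n$ of norm at most $\eta/4$, involving only indices with $2^{1-n}\le\eta/4$. Put $b_i=\sum_{n\in E_i}t_np_n$. Every $p=\sum a_np_n$ in $\conv\{b_i:i\ge1\}$ satisfies $\sum a_nf_n\le\eta/4$ on $\mathcal K$. This gives (ii).

For (i), let $\pi'$ be the part of $\pi$ inside $\bigcup_n(\supp p_n)^2$. Then $p[\pi']=\sum a_nf_n(\pi')\le\eta/4$. Every other non-zero term of $p[\pi]$ comes from a pair with one point in $\supp p_n$ and the other in $\supp p_k$, for some $k<n$. For a given $n$ there are at most $2\sum_{k<n}|\supp p_k|$ such pairs, and each contributes at most $a_n\nrm{p_n}_\infty$. By \eqref{rapid}, their total contribution is at most $\sum a_n2^{1-n}\le\eta/4$.
\end{proof}

We can now verify Definition \ref{coding}. Fix $\eta>0$, take $(b_i)$ from Lemma \ref{mazur}, and let $p=|x|\in\conv\{b_i:i\ge1\}$. By \eqref{rapid} there is $y=\pm x$ with $y^+(A)\ge3c$. Choose $v=\sum_{i=1}^dq_ie_{\ga_i}\le y^+$, with positive rational coefficients and distinct $\ga_i\in A$, such that $\nrm v_1\ge2c$. Let $w$ be the restriction of $y^-$ to $U$. Then $\nrm{y^--w}_1\le c$.

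The set $D=\{\be\}\cup\supp x$ is finite. So there is a finite set $\Sigma$ of formulas of the form $s<t$ such that every partial injection from $D$ to $D$ which preserves the truth values of the formulas in $\Sigma$ is a partial isomorphism. Let $\chi$ be a quantifier-free formula, true of $(\be,\ga_1,\dots,\ga_d)$, which records
\begin{enumerate}
\item[(a)] the equalities and inequalities among these ordinals;
\item[(b)] the truth values of the formulas in $\Sigma$ at all tuples of these ordinals;
\item[(c)] for each $B\subseteq\supp v$ with $\be\in\gen B$, an equation which expresses $\be$ as a term in elements of $B$.
\end{enumerate}
Put $\cC=\cC(\bar q,\chi)$. Then (C1) holds. By (a) and (b), each member $(\be',\sum q_ie_{\ga'_i})$ of $\cC$ comes with an injection $f'$, given by $f'(\be)=\be'$ and $f'(\ga_i)=\ga'_i$, which preserves the truth values of the formulas in $\Sigma$.

To see that $\cC$ is $\eta$-coherent, let $(\be',v')$ and $(\be'',v'')$ be two members, with injections $f'$ and $f''$, such that $\ov(v',v'')>\eta$. Let
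\[ \pi=\{(\ga,\xi)\in(\supp v)^2:f'(\ga)=f''(\xi)\}. \]
By the choice of $\Sigma$, this is a partial isomorphism, and $\ov(v',v'')=v[\pi]\le p[\pi]$. Let $B$ be its set of fixed points. The rest of $\pi$ is bad, by (B1). So Lemma \ref{mazur}(i) gives $p(B)>\eta/2$, and Lemma \ref{mazur}(ii) gives $\be\in\gen B$. Since $f'$ and $f''$ agree on $B$, it follows from (c) that $\be'=\be''$.

Finally, let $(\be,v')\in\cC$, with injection $f'$. Then $f'(\be)=\be$. Let $\pi$ be the restriction of $f'$ to $\{\ga\in\supp v:f'(\ga)\in\supp w\}$. It has no fixed points, because $v$ and $w$ are disjointly supported. By the choice of $\Sigma$, the map $\pi\cup\{(\be,\be)\}$ is a partial isomorphism. So $\pi$ is bad, by (B2), and $\ov(w,v')\le p[\pi]\le\eta$. This proves (C2), and Lemma \ref{mainlemma} follows. \qed

\section{Concluding remarks}

Let us explain why an example of density greater than $2^{\aleph_0}$ cannot have the form of Kalton's space. An extension of $\ell_1(\ka)$ by a line is given by a quasi-linear function $F:(c_{00},\nrm\cdot_1)\to\mathbb R$ (see \cite{KP}). Suppose that $\ka>2^{\aleph_0}$, and split $\ka$ into $\ka$ disjoint infinite sequences. Two of them, say $(\al_n)$ and $(\be_n)$, satisfy $F(\sum a_ne_{\al_n})=F(\sum a_ne_{\be_n})$ for all finitely supported rational $(a_n)$. By quasi-linearity, $|F(\sum a_n(e_{\al_n}-e_{\be_n}))|\le C\sum|a_n|$ for these coefficients. So the differences $e_{\al_n}-e_{\be_n}$ lift to a sequence equivalent to the unit vector basis of $\ell_1$. In our construction this cancellation between isomorphic sequences is prevented by \eqref{moved}.

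Theorems \ref{main} and \ref{positive} together decide every density in $L$, but they do not give a characterization in ZFC. They leave open the cardinals $\ka>2^{\aleph_0}$ which have the free set property and fail $\mathrm P(\ka)$. We have also not determined the exact consistency strength of the statement that every quasi-Banach space of density $\aleph_\om$ contains a basic sequence. Corollary \ref{cor} places it between one measurable cardinal and infinitely many strongly compact cardinals.

\end{document}
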